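\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbh}{\mathbb H}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bba}{\mathbb A}
\newcommand{\rp}{\mathbb{RP}^2}
\newcommand{\cz}{\mathcal Z}
\newcommand{\tz}{\widetilde{\mathcal Z}}
\newcommand{\jj}{\mathbf j}
\newcommand{\arr}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Quaternionic cycles and the conic]
{Quaternionic algebraic cycles and the conic without real points}
\author{Claude}
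\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson, Lima-Filho and Michelsohn determined the homotopy type of the groups
of quaternionic algebraic cycles on a complex projective space. We give a short
proof of their theorem which treats even and odd codimension at once. It uses
the suspension theorem for real varieties, as theirs does, but it needs neither
quaternionic suspension nor any further moving argument. The only topological
computation is the cohomology of the real projective plane. We also obtain the
homotopy type of the reduced groups and the uniqueness of the splitting into
Eilenberg--MacLane spaces.
\end{abstract}

\subjclass[2020]{14C25; 14P25, 55P20}
\keywords{Quaternionic algebraic cycles, real Lawson homology,
Brauer--Severi varieties}
\maketitle

\section{Introduction}

Lawson \cite{L} proved that the algebraic cycles of codimension $q$ on a
complex projective space $\bbp(V)$ form a group with the homotopy type of
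$K(\bbz,0)\times K(\bbz,2)\times\dots\times K(\bbz,2q)$. Lawson, Lima-Filho
and Michelsohn later computed the subgroup fixed by an anti-holomorphic
involution of $\bbp(V)$. Complex conjugation is treated in \cite{PartI}, and
the involution coming from a quaternionic structure on $V$ in \cite{PartII}.
Our purpose is to give a short proof of the quaternionic result
\cite[Theorem~2.3]{PartII}, which is Theorem~\ref{thm:main} below.

The original proof has two halves. In odd codimension the Quaternionic
Suspension Theorem of \cite{LLM} lowers the dimension of the cycles, two at a
time, until the Dold--Thom Theorem applies. In even codimension this process
stops at curves. There \cite[Section~6]{PartII} uses Lam's real suspension
theorem \cite{Lam} to pass to the Thom space of $\mathcal O(2)$, proves a new
suspension theorem for that space by moving cycles with pairs of conjugate
divisors, and computes the integral homology of its orbit space. Dos Santos and
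Lima-Filho \cite{dSL} went on to find the full equivariant homotopy type.
Quaternionic cycles are also studied in the thesis of Mostovoy \cite{Mo}.

Of these results we keep only Lam's theorem. The complement $E$ of
$\bbp(\bbh^{n-1})$ in $\bbp(\bbh^n)$ is a vector bundle over
$C=\bbp(\bbh)$, the conic without real points. A curve has no cycles of
codimension $q>1$, so we multiply by an affine space and compare the cycles of
codimension $q$ on the three varieties
\[
E\ \longleftarrow\ E\times\bba^{q-1}\ \arr\ C\times\bba^{q-1}.
\]
Both projections are vector bundles defined over $\bbr$, and they induce
equivalences of cycle groups. On the right the cycles are $0$--cycles,
whatever the parity of $q$, and the homotopy groups are the cohomology groups
of $C/\bbz_2=\rp$. They lie in degrees $2q-2$ to $2q$, while those
coming from $\bbp(\bbh^{n-1})$ lie in degrees at most $2q-4$. So there are no
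boundary maps or extensions to determine, and the theorem follows by induction.

The devices used here are known. The filtration by the subspaces
$\bbp(\bbh^k)$ underlies Karpenko's decomposition of the motive of a
Brauer--Severi variety \cite{K}, and it occurs in
\cite[Theorem~6.6]{PartII} as a consequence of the main computation. It is
customary to use $0$--cycles on $X\times\bba^m$ in place of cycles of dimension
$-m$ on $X$ (see \cite{FHW,HV2}), and to compare two vector bundles through
their sum (see \cite{To}). Lemma~\ref{lem:bundle} is a special case of the
homotopy property of Friedlander and Gabber \cite{FG}, whose real form is due
to dos Santos \cite[Proposition~4.15]{dS}; we include its short proof. The
point of this paper is that, taken together, these devices replace both halves
of the original argument. The multiplicative and infinite loop structures
studied in \cite{PartII} are not considered here.

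\section{Groups of quaternionic cycles}

Let $V$ be a complex vector space of dimension $2n>0$ with an antilinear map
$\jj$ such that $\jj^2=-1$. In suitable coordinates
$V=\bbh^n=\bbc^n\times\bbc^n$ and
\begin{equation}\label{eq:j}
\jj(z,w)=(-\bar w,\bar z).
\end{equation}
We write $\bbp(V)$ for the space of complex lines in $V$, on which $\jj$ acts
as a free involution. Let $\cz^q(\bbp(V))$ be the group completion of the Chow
monoid of effective cycles of codimension $q$, with the quotient topology.

\begin{definition}
The group $\cz^q_{\bbh}(\bbp(V))$ of \emph{quaternionic cycles} consists of
the cycles $c\in\cz^q(\bbp(V))$ with $\jj c=c$. Dividing it by the subgroup
$\{c+\jj c : c\in\cz^q(\bbp(V))\}$ gives the \emph{reduced group}
$\tz^q_{\bbh}(\bbp(V))$.
\end{definition}

These groups are zero unless $0\le q<2n$.

\begin{theorem}[Lawson, Lima-Filho and Michelsohn]\label{thm:main}
In every codimension less than $\dim_{\bbc}V$ there are canonical homotopy
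equivalences
\begin{align*}
\textup{(i)}&&\cz^{2k}_{\bbh}(\bbp(V))&\simeq
 \prod_{s=0}^{k}K(\bbz,4s)\times\prod_{s=1}^{k}K(\bbz_2,4s-2),
 &\tz^{2k}_{\bbh}(\bbp(V))&\simeq\bbz_2,\\
\textup{(ii)}&&\cz^{2k+1}_{\bbh}(\bbp(V))&\simeq
 \prod_{s=0}^{k}K(\bbz,4s)\times\prod_{s=0}^{k}K(\bbz_2,4s+1),
 &\tz^{2k+1}_{\bbh}(\bbp(V))&\simeq\{\textup{point}\}.
\end{align*}
\end{theorem}

The word ``canonical'' has the following precise meaning. Put
$M(\bbz,i)=S^i$ and $M(\bbz_2,i)=S^i\cup_2e^{i+1}$. As a model for $K(\pi,i)$
take the free abelian topological group on $M(\pi,i)$, with the base point set
equal to zero \cite{DT}; the sphere $S^i$ generates its $i$th homotopy group.
We shall see that each nonzero homotopy group of $\cz^q_{\bbh}(\bbp(V))$ has a
preferred generator, depending only on $(V,\jj)$. The equivalence is then a
continuous homomorphism from the product to the cycle group which matches these
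generators, and any two such homomorphisms are homotopic through continuous
homomorphisms.

The proof occupies Section~\ref{sec:proof}.

\section{Cycles on real varieties}

A \emph{real variety} $U$ will be a reduced quasi-projective scheme over
$\bbr$, possibly reducible. We identify it with its complex points, equipped
with the Galois involution $\sigma$. Examples are $\bba^r=\bbc^r$ with
conjugation and the Brauer--Severi variety $\bbp(V)$ with $\sigma=\jj$.
Subvarieties, vector bundles and trivializations are understood to be defined
over $\bbr$.

Write $U=X-Y$ with $Y\subset X$ projective. For $p\ge0$ the topological group
of $p$--cycles $\cz_p(U)=\cz_p(X)/\cz_p(Y)$ does not depend on the choice of
$X$, and flat pull-back of cycles is continuous \cite{Li,FG}. Let
$\cz_{p,\bbr}(U)$ be the subgroup fixed by $\sigma$, and $\tz_{p,\bbr}(U)$ its
quotient by the cycles $c+\sigma c$. These two groups may equally be formed on
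$X$ and $Y$ before dividing \cite[Section~3]{HV}, \cite[Section~3]{Teh}. For
projective $U$ they have the homotopy type of CW complexes
\cite[Appendix]{Teh}.

Throughout, $F_p$ denotes either $\cz_{p,\bbr}$ or $\tz_{p,\bbr}$. If $U$ has
pure dimension $d$ we put $F^q(U)=F_{d-q}(U)$, and similarly for
$\cz^q_{\bbr}$ and $\tz^q_{\bbr}$. On $\bbp(V)$ these are the groups
$\cz^q_{\bbh}$ and $\tz^q_{\bbh}$. We use three standard facts.

\medskip
\noindent\textbf{Localization} (\cite{Li,FG,dS}; for the reduced groups,
\cite[Corollary~3.14]{Teh}). If $Y\subset U$ is a closed subvariety, then
\[
0\arr F_p(Y)\arr F_p(U)\arr F_p(U-Y)\arr0
\]
induces a long exact sequence of homotopy groups, natural for maps of such
short exact sequences.

\medskip
\noindent\textbf{Real suspension} (Lam \cite{Lam}; see also \cite{LLM,Teh}).
Let $X\subset\bbp^N$ be a closed algebraic subset invariant under conjugation,
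and $\Sigma X\subset\bbp^{N+1}$ the cone over $X$ with vertex
$[0:\dots:0:1]$. Taking cones gives a homotopy equivalence
$F_p(X)\to F_{p+1}(\Sigma X)$ for all $p\ge0$.

\medskip
\noindent\textbf{Dold--Thom} (\cite{DT}). If $\sigma$ acts freely on $U$, the
invariant $0$--cycles are the integral combinations of orbits $x+\sigma x$.
Hence
\begin{equation}\label{eq:DT}
\tz_{0,\bbr}(U)=0\qquad\text{and}\qquad
\pi_i\,\cz_{0,\bbr}(U)\cong H_i^{BM}(U/\sigma;\bbz),
\end{equation}
where $H^{BM}_*$ is Borel--Moore homology.

\begin{lemma}\label{lem:bundle}
Let $f\colon W\to B$ be a vector bundle of rank $r$ on a real variety. Suppose
that $B$ is the disjoint union of a closed and an open subvariety, both affine,
over each of which $f$ is trivial. Then $f^*\colon F_p(B)\to F_{p+r}(W)$ is a
weak homotopy equivalence for all $p\ge0$.
\end{lemma}

\begin{proof}
By localization and the five lemma we may assume that $B$ is affine and
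$W=B\times\bba^r$. By induction we may take $r=1$. Embed $B$ as a closed
subvariety of $\bba^N$, let $X$ be its closure in $\bbp^N$, and put $Y=X-B$.
Then $\Sigma X-\Sigma Y=B\times\bba^1$, where $\Sigma Y$ is the vertex if $Y$
is empty. Taking cones maps the localization sequence of $(X,Y)$ to that of
$(\Sigma X,\Sigma Y)$, and the map on the quotients is $f^*$. The result
follows from real suspension and the five lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $V=\bbh^n$ and let $\bbp(\bbh^{n-1})\subset\bbp(\bbh^n)$ be the subspace
$z_n=w_n=0$, which is empty if $n=1$. Set
\[
E=\bbp(\bbh^n)-\bbp(\bbh^{n-1})\qquad\text{and}\qquad C=\bbp(\bbh).
\]
The projection $E\to C$, $[z,w]\mapsto[z_n:w_n]$, is a vector bundle of rank
$2n-2$ with fibre $\Hom_{\bbc}(\ell,\bbh^{n-1})$ over $\ell$. It is defined
over $\bbr$, the involution being $h\mapsto\jj h\jj^{-1}$. On $C=S^2$ the
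involution is the antipodal map.

\begin{proposition}\label{prop:zigzag}
For $1\le q<2n$ the pull-back maps
\begin{equation}\label{eq:zigzag}
F^q(E)\arr F^q(E\times\bba^{q-1})\longleftarrow
F^q(C\times\bba^{q-1})=F_0(C\times\bba^{q-1})
\end{equation}
are weak homotopy equivalences.
\end{proposition}

\begin{proof}
Let $S=\{[1:0],[0:1]\}\subset C$ and $T=C-S$. Both are affine real varieties,
and we claim that $E$ is trivial over each. The two fibres over $S$ are
exchanged by $\jj$, so we may take any linear coordinates $\xi$ on one of them
and $\overline{\xi\circ\jj}$ on the other. Over $T$ we have the fibre
coordinates $a_k=z_k/z_n$ and $b_k=w_k/w_n$ for $k<n$. By \eqref{eq:j} they
satisfy $a_k\circ\jj=\bar b_k$ and $b_k\circ\jj=\bar a_k$. Thus $a_k+b_k$ and
$\sqrt{-1}\,(a_k-b_k)$ are fibre coordinates defined over $\bbr$, which proves
the claim.

Now apply Lemma~\ref{lem:bundle} twice. For $E\times\bba^{q-1}\to E$ use the
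affine pieces $E|_S\cong S\times\bba^{2n-2}$ and
$E|_T\cong T\times\bba^{2n-2}$, with $p=2n-1-q$. For
$E\times\bba^{q-1}\to C\times\bba^{q-1}$ use the pieces $S\times\bba^{q-1}$
and $T\times\bba^{q-1}$, with $p=0$.
\end{proof}

\begin{proposition}\label{prop:E}
The groups $\cz^0_{\bbr}(E)=\bbz$ and $\tz^0_{\bbr}(E)=\bbz_2$ are discrete.
For $1\le q<2n$ the group $\tz^q_{\bbr}(E)$ is weakly contractible, and the
nonzero homotopy groups of $\cz^q_{\bbr}(E)$ are
\begin{align*}
\pi_{2q-2}&\cong\bbz_2, & \pi_{2q}&\cong\bbz &&\text{if $q$ is even,}\\
\pi_{2q-2}&\cong\bbz, & \pi_{2q-1}&\cong\bbz_2 &&\text{if $q$ is odd.}
\end{align*}
\end{proposition}

\begin{proof}
In codimension $0$ the only cycles are the multiples of $E$. Let $q\ge1$. The
involution of $C\times\bba^{q-1}$ is free, so \eqref{eq:zigzag} and
\eqref{eq:DT} give the assertion about the reduced group. They also give
$\pi_i\cz^q_{\bbr}(E)\cong H_i^{BM}(N;\bbz)$, where
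$N=(C\times\bba^{q-1})/\sigma$.

The $2q$--manifold $N$ is a real vector bundle over $C/\jj=\rp$. An
anti-holomorphic involution in complex dimension $q$ multiplies the orientation
by $(-1)^q$. So the complex orientation identifies the orientation system of
$N$ with the pull-back of the local system $\bbz(q)=(C\times\bbz)/\bbz_2$ on
$\rp$, where $\bbz_2$ acts on $\bbz$ by $(-1)^q$. Poincar\'e duality yields
\begin{equation}\label{eq:RP2}
\pi_i\,\cz^q_{\bbr}(E)\cong H^{2q-i}(\rp;\bbz(q)).
\end{equation}
In degrees $0,1,2$ the cohomology on the right is $\bbz,0,\bbz_2$ for $q$ even
and $0,\bbz_2,\bbz$ for $q$ odd.
\end{proof}

\noindent\textbf{The homotopy groups.}
We show by induction on $q$, for all $n$ with $q<2n$, that the two sides of
each equivalence in Theorem~\ref{thm:main} have the same homotopy groups.
Consider the localization sequence
\begin{equation}\label{eq:loc}
0\arr F^{q-2}(\bbp(\bbh^{n-1}))\arr F^q(\bbp(\bbh^n))\arr F^q(E)\arr0 .
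\end{equation}
For $q=0,1$ the left term is zero, and Proposition~\ref{prop:E} gives the
result. Let $q\ge2$, and note that $q-2<2(n-1)$.

For the reduced groups the right term is weakly contractible. Hence
$\tz^q_{\bbh}(\bbp(\bbh^n))$ has the same homotopy groups as
$\tz^{q-2}_{\bbh}(\bbp(\bbh^{n-1}))$, as required.

For the groups $\cz_{\bbh}$, the homotopy of the left term vanishes in degrees
above $2q-4$ by induction, and that of the right term vanishes in degrees below
$2q-2$. The long exact sequence therefore gives
\begin{equation}\label{eq:step}
\pi_i\,\cz^q_{\bbh}(\bbp(\bbh^n))\cong
\begin{cases}
\pi_i\,\cz^{q-2}_{\bbh}(\bbp(\bbh^{n-1})) & \text{if } i\le 2q-4,\\
\pi_i\,\cz^q_{\bbr}(E) & \text{if } i\ge 2q-3.
\end{cases}
\end{equation}
Thus the step from $q-2$ to $q$ adds $\bbz_2$ in degree $4k-2$ and $\bbz$ in
degree $4k$ when $q=2k$. It adds $\bbz$ in degree $4k$ and $\bbz_2$ in degree
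$4k+1$ when $q=2k+1$. This completes the induction. By Whitehead's theorem the
assertions about the reduced groups are now proved.

\medskip
\noindent\textbf{The canonical splitting.}
Put $G=\cz^q_{\bbh}(\bbp(V))$. By \eqref{eq:step} and \eqref{eq:RP2}, each
infinite cyclic group $\pi_iG$ is identified with $H^0(\rp;\bbz)$ or with
$H^2(\rp;\bbz(1))$; in codimension $0$ we identify the cycle $E$ with
$1\in H^0$. These groups inject into $H^0(C;\bbz)=\bbz$ and $H^2(C;\bbz)=\bbz$
respectively, where $C$ has its complex orientation. We choose the generator
with positive image. The groups $\bbz_2$ have only one generator. Two choices
of coordinates on $V$ differ by an element of the connected group
$GL_n(\bbh)$, which acts trivially on $\pi_*G$. So the generators depend only
on $(V,\jj)$.

For each $i$ with $\pi_iG\ne0$ choose a based map
$f_i\colon M(\pi_iG,i)\to G$ whose restriction to $S^i$ represents the
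generator. Extending the $f_i$ linearly and adding them, as in \cite{DT}, gives
a continuous homomorphism
\[
\prod_i K(\pi_iG,i)\arr G.
\]
It is an isomorphism on homotopy groups, hence a homotopy equivalence.

Every continuous homomorphism from this product which matches the generators
arises from such maps $f_i$, and based homotopies of the $f_i$ also extend
linearly. It remains to see that each $f_i$ is unique up to based homotopy. On
$S^i$ this holds by definition. If $\pi_iG=\bbz_2$, the obstruction to
extending a homotopy over the cell $e^{i+1}$ lies in $\pi_{i+1}G$, and our
computation shows that this group is zero. Theorem~\ref{thm:main} is proved.
\qed

\medskip
The same argument describes the maps used to stabilize the cycle groups. In
particular it recovers, for these groups on $\bbp(V)$, the suspension theorem
of \cite{LLM} from which the original proof starts.

\begin{corollary}
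Let $0\le q<2n$.
\begin{enumerate}
\item[(a)] Under the canonical splittings, the inclusion
$\cz^q_{\bbh}(\bbp(\bbh^n))\subset\cz^{q+2}_{\bbh}(\bbp(\bbh^{n+1}))$ is
homotopic to the inclusion of the corresponding factors.
\item[(b)] The join with the line $\bbp(\bbh\oplus0)$ is a homotopy equivalence
$F^q(\bbp(\bbh^n))\to F^q(\bbp(\bbh\oplus\bbh^n))$ which, for $F=\cz_{\bbr}$,
respects the canonical splittings.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusion in (a) preserves the generators by their definition. So the maps
$f_i$ for the smaller group also serve for the larger one.

The join in (b) maps the sequence \eqref{eq:loc} for $\bbh^n$ to the one for
$\bbh\oplus\bbh^n$. On the right terms it is pull-back along the projection
which forgets the first quaternionic coordinate. For $q=0$ this is an
isomorphism. For $q\ge1$ the projection is a map over $C$, so under
\eqref{eq:zigzag} it induces the identity of $F_0(C\times\bba^{q-1})$. By
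induction on $q$ and the five lemma, the join is an isomorphism on homotopy
groups and preserves the generators.
\end{proof}

\begin{note}
The parity of $q$ never enters the geometry. It appears only as the orientation
character in \eqref{eq:RP2}, and as the codimension, $0$ or $1$, at which the
induction begins.
\end{note}

\end{document}
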